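\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\calclayout
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\bz{\mathbf{z}}
\def\la{\langle}
\def\ra{\rangle}
\def\ls{\lesssim}
\def\hi{\mathrm{hi}}
\def\Re{\operatorname{Re}}

\begin{document}

\title[Phase space analysis of the Gross--Pitaevskii flow]{Phase space analysis of the Gross--Pitaevskii flow and sharp global well-posedness in modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the cubic Schr\"odinger equation $i\partial_tu=Hu+\lambda|u|^2u$ for the Hermite operator $H=-\partial_x^2+x^2$ on the line, with $\lambda\neq0$ real. We prove that it is globally well-posed in the modulation space $M^{p,p}$, for data of arbitrary size, if and only if $p<4$. For $p\geq4$ the flow has no continuous extension, even with values in distributions.

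The positive result holds for every smooth subquadratic potential. It rests on the construction of a global flow for all data whose phase-space mass in balls of radius $R$ is $O(R^\alpha)$ for some $\alpha<1$. Such data may have infinite mass both locally and at infinity. They include $L^p$ and $\cF L^p$ for every $1<p<\infty$.
\end{abstract}
\maketitle

\section{Introduction and discussion of the results}
The Hermite operator $H=-\partial_x^2+x^2$ has a simple description in phase space: its heat semigroup damps, and its unitary group rotates. To make use of this description one fixes a window $g\in\cS(\bR)\setminus\{0\}$ and represents $f\in\cS'(\bR)$ by its short-time Fourier transform
\[
V_gf(z)=\int_\bR e^{-i\xi y}f(y)\overline{g(y-x)}\,dy,\qquad z=(x,\xi)\in\bR^2.
\]
The modulation space $M^{p,q}$, $1\le p,q\le\infty$, has norm $\|\,\|V_gf\|_{L^p_x}\|_{L^q_\xi}$, and $W^{p,q}=\cF M^{p,q}$ is the corresponding Wiener amalgam space \cite{CR,gro}. We write $M^p=M^{p,p}$, so that $M^2=L^2$.

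Bhimani, Manna, Nicola, Thangavelu and Trapasso \cite{BMNTT} used the damping to solve nonlinear heat equations for the powers of $H$ globally in time, for small data in $M^{p,q}$. They pointed out how little is known about global solutions in these spaces once the linear propagator is no longer a Fourier multiplier. Here we study this question for large data and without dissipation. The basic example is the Gross--Pitaevskii equation, which is the case $V(x)=x^2$ of
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu=-\partial_x^2u+V(x)u+\lambda|u|^2u,\\
u(0,x)=f(x),
\end{cases}
\qquad (t,x)\in\bR\times\bR,\quad\lambda\in\bR.
\end{equation}
Throughout the paper we assume that
\begin{equation}\label{pot}
V\in C^\infty(\bR;\bR),\qquad V^{(j)}\in L^\infty(\bR)\quad\text{for all }j\geq2.
\end{equation}
This covers the harmonic trap, the free case, smooth periodic potentials and their sums. It is known that \eqref{NLS} then defines a global flow $S(t)$ on $\cS(\bR)$ and on $L^2(\bR)$ \cite{carles}.

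The group $e^{-itH}$ is bounded on $M^{p,q}$ only when $p=q$; see \cite{BBT} and the remark at the end of \cite[Sec.\ 3]{BMNTT}. Our main result determines on which of these spaces the nonlinear flow exists.

\begin{theorem}\label{mainthm}
Let $\lambda\in\bR$.
\begin{itemize}
\item[(a)] Let $V$ satisfy \eqref{pot} and let $1\leq p<4$. Then \eqref{NLS} is globally well-posed in $M^p$. Precisely, $(t,f)\mapsto S(t)f$ extends uniquely to a continuous map $\bR\times M^p\to M^p$, and for all $T,A>0$ there is $C>0$ such that
\[
\sup_{|t|\leq T}\|S(t)f-S(t)\tilde f\|_{M^p}\leq C\|f-\tilde f\|_{M^p}\qquad\text{if }\|f\|_{M^p},\|\tilde f\|_{M^p}\leq A.
\]
\item[(b)] Let $V(x)=x^2$ or $V=0$, and let $\lambda\neq0$. Then \eqref{NLS} is ill-posed in $M^p$ for $4\leq p\leq\infty$. Precisely, for every $\varphi\in\cS(\bR)\setminus\{0\}$ and $0<t\leq1/2$ there are $f_n\in\cS(\bR)$ and $\theta\in\bR\setminus2\pi\bZ$ such that
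\[
f_n\to\varphi\ \text{ in }M^4,\qquad S(t)f_n\to e^{i\theta}S(t)\varphi\ \text{ in }\cS'(\bR).
\]
\end{itemize}
\end{theorem}

The exponent $4$ has the following heuristic explanation. Think of $f$ as a gas of wave packets with density $|V_gf|^2$. Two packets starting at $z$ and $z'$ overlap for a time of order $|z-z'|^{-1}$. In unit time, the packet starting at $z$ therefore acquires a nonlinear phase of order
\[
\lambda\int_{\bR^2}\frac{|V_gf(z')|^2}{1+|z-z'|}\,dz'.
\]
This integral converges for all $f\in M^p$ exactly when $p<4$.

The same picture suggests that only the growth of the mass in large balls of phase space matters. For $\alpha\geq0$ let $X^\alpha$ be the space of $f\in\cS'(\bR)$ such that
\[
\|f\|_{X^\alpha}^2\coloneqq\sup_{z\in\bR^2,\ R\geq1}R^{-\alpha}\int_{B(z,R)}|V_gf|^2<\infty.
\]
We write $f_n\rightharpoonup f$ if $f_n$ is bounded in $X^\alpha$ and tends to $f$ in $\cS'(\bR)$. Every element of $X^\alpha$ is such a limit of Schwartz functions.

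\begin{theorem}\label{mt2}
Let $V$ satisfy \eqref{pot}, $\lambda\in\bR$ and $0\leq\alpha<1$. Then $S(t)$ extends uniquely to a one-parameter group of maps of $X^\alpha$ such that $f_n\rightharpoonup f$ implies $S(t)f_n\rightharpoonup S(t)f$. These maps are Lipschitz on bounded subsets of $X^\alpha$, locally uniformly in $t$, and
\begin{equation}\label{apriori}
\|S(t)f\|_{X^\alpha}\leq Ce^{C|t|}\|f\|_{X^\alpha}\big(1+\|f\|_{X^\alpha}\big)^{\alpha/(1-\alpha)},\qquad t\in\bR.
\end{equation}
\end{theorem}

\begin{remark}\label{rem}
\begin{itemize}
\item[(i)] By H\"older's inequality, $M^{p,q}$ and $W^{p,q}$ embed in $X^\alpha$ with $\alpha=(1-2/p)_++(1-2/q)_+$. Thus all data in these spaces have global solutions in $X^\alpha$, provided that $p,q<\infty$ and $1/p+1/q>1/2$. Since $M^4\subset X^1$, Theorem \ref{mt2} is false for $\alpha=1$.
\item[(ii)] For $2\le p<\infty$ we have $L^p\subset W^{2,p}$ and $L^{p'}\subset\cF L^p$, and $X^\alpha$ is invariant under the Fourier transform. Hence Theorem \ref{mt2} applies to all data in $L^p$ or $\cF L^p$, $1<p<\infty$.
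\item[(iii)] Let $\Phi_n$ be the Hermite functions and $\gamma_n$ independent standard Gaussian variables, and let $f=\sum_n(1+n)^{-a}\gamma_n\Phi_n$. With the Gaussian window, $V_gf(z)$ has variance $O((1+|z|)^{-4a})$. So if $a>1/4$, then almost surely $f\in M^p$ for some $p<4$. The case $a=1/2$ is that of the Gibbs measure, for which Burq, Thomann and Tzvetkov \cite{BTT} constructed global solutions by probabilistic methods.
\item[(iv)] As is usual below $L^2$, a solution is the unique limit of smooth solutions $u_n$. The cubic terms $|u_n|^2u_n$ then converge in distributions, and their limit does not depend on the approximation.
\end{itemize}
\end{remark}

With a harmonic potential, earlier large-data results in modulation spaces concern Hartree-type nonlinearities and subspaces of $L^2$ \cite{bhimani,BGO}. For $V=0$ the equation is completely integrable and more is known; see \cite{RSW} for the origins of the problem. Oh and Wang \cite{OW} proved global well-posedness in $M^{2,q}$, $q<\infty$, following the local theory of Guo \cite{guo}. Harrop-Griffiths, Killip and Vi\c{s}an \cite{HKV} proved it in $H^s$, $s>-1/2$. These spaces impose square summability at spatial infinity. Slower decay was treated in \cite{CHKP} for $M^{p,p'}$ with $p$ close to $2$, and in \cite{DSS,klaus,schippa} for data with additional derivatives. As far as we know, Theorem \ref{mainthm}(a) for $p>2$ and the global solvability for arbitrary data in $L^p$, $p>2$, are new already for $V=0$.

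The proof has three parts. The first is the bound \eqref{apriori}. It uses a local conservation law of the free equation, an idea taken from \cite{HKV} and its predecessors \cite{KVZ,KT}. The potential destroys this law. We show that if one follows a classical trajectory, and takes the spatial scale equal to the spectral parameter, then the error is bounded by the quantity to be estimated.

The second part is a trilinear estimate in which two of the three factors are measured only in $X^\alpha$. This feature lets us pass from \eqref{apriori} to bounds in $M^p$. We use Bourgain's method \cite{bourgain} on wave packet coefficients, together with an estimate for four packets modelled on the work of Jao, Killip and Vi\c{s}an \cite{JKV}.

The third part is the ill-posedness. Its mechanism is the phase shift found on the torus by Molinet \cite{molinet} (see also \cite{GO}), which we produce on the line by a multiphase expansion in the spirit of \cite{CDS}.

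Section 2 contains the facts we need about wave packets. The a priori bound is proved in Section 3 and the trilinear estimate in Section 4. They are combined in Section 5, and Section 6 treats the case $p\geq4$.

\section{Preliminary results}
We write $\la z\ra=(1+|z|^2)^{1/2}$ and $I=[-2,2]$. Implicit constants may depend on $V$, $\lambda$ and the exponents. The letter $M$ denotes an exponent that can be taken arbitrarily large. We fix $\eta\in C_c^\infty(-2,2)$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$.

Different windows give equivalent norms. We choose a real $g\in C_c^\infty(-1,1)$ with $\sum_{m\in\bZ}g(\cdot-m)^2=1/(2\pi)$. Then the functions $g_z(y)=e^{i\xi y}g(y-x)$, $z=(x,\xi)\in\bZ^2$, form a Parseval frame. For sequences on $\bZ^2$ set
\[
\|a\|_{m^\alpha}=\sup_{z,\ R\geq1}R^{-\alpha/2}\|a\|_{\ell^2(B(z,R))}.
\]
Since $V_gg\in\cS(\bR^2)$, the norms of $f$ in $M^p$ and $X^\alpha$ are equivalent to those of $(\la f,g_z\ra)_{z\in\bZ^2}$ in $\ell^p$ and $m^\alpha$ (cf.\ \cite[Ch.\ 12]{gro}). In particular, the partial sums $f_n$ of the frame expansion of $f\in X^\alpha$ satisfy $f_n\rightharpoonup f$.

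Let $z(t)=(x_z(t),\xi_z(t))$ solve $\dot x=2\xi$, $\dot\xi=-V'(x)$, with $z(0)=z$. By \eqref{pot} and Gronwall's inequality,
\begin{equation}\label{bilip}
|z(t)-z'(t)|\asymp|z-z'|,\qquad t\in I.
\end{equation}
For every ball $B$ of radius $R\geq1$ we deduce
\begin{equation}\label{count}
\sum_{z\in B\cap\bZ^2}\la x-x_z(t)\ra^{-2}\ls R,\qquad\int_I\la x_z(t)-x_{z'}(t)\ra^{-2}dt\ls\la z-z'\ra^{-1}.
\end{equation}
The first bound holds because the points $z(t)$ are uniformly separated and lie in a ball of radius $O(R)$. For the second, put $\delta=x_z-x_{z'}$ and $L=|z-z'|$. Then $|\delta|+|\dot\delta|\asymp L$ and $|\ddot\delta|\ls L$. So for small $c$ the set $\{|\delta|\leq cL\}$ consists of $O(1)$ intervals, on each of which $|\dot\delta|\gtrsim L$.

We shall often pass to the frame moving with $z(t)$. If
\begin{equation}\label{frame}
u(t,x)=e^{i(\xi_z(t)(x-x_z(t))+s_z(t))}v(t,x-x_z(t)),\qquad\dot s_z=\xi_z^2-V(x_z),
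\end{equation}
then $u$ solves \eqref{NLS} if and only if $v$ solves the same equation with $V$ replaced by
\[
W(t,x)=V(x_z(t)+x)-V(x_z(t))-V'(x_z(t))x.
\]
We have $|\partial_x^jW|\ls_j|x|^{(2-j)_+}$, uniformly in $z$ and $t$.

Let $\psi_z$ be the solution of the linear equation ($\lambda=0$) with datum $g_z$, and write it in the form \eqref{frame} with $v=G_z$. Commuting the equation for $G_z$ with the operators $x^j\partial_x^l$ gives the well-known fact that $G_z(t)$ and $\partial_tG_z(t)$ are bounded in $\cS(\bR)$, uniformly in $z$ and $t\in I$ (cf.\ \cite{JKV,tataru}). In particular $|V_g\psi_z(t)(z')|\ls\la z'-z(t)\ra^{-M}$. For $u=\sum_{z\in\bZ^2}c_z\psi_z(t)$ and $t\in I$, it follows that
\begin{equation}\label{synth}
\|u\|_{M^p}\ls\|c\|_{\ell^p},\qquad\|u\|_{X^\alpha}\ls\|c\|_{m^\alpha}.
\end{equation}
If $c$ is supported in a ball of radius $R\ge1$, then \eqref{count} also gives
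\begin{equation}\label{bern}
\|u\|_{L^\infty}\ls\min\{R^{1/2}\|c\|_{\ell^2},\ R\|c\|_{\ell^\infty}\}.
\end{equation}

For a nonnegative sequence $a$ we introduce the envelope
\[
U_a(t,x)=\sum_{z\in\bZ^2}a_z\la x-x_z(t)\ra^{-4}.
\]
It satisfies $U_a(t,x)\ls\la x-y\ra^4U_a(t,y)$, and $|\sum c_z\psi_z|\ls U_a$ whenever $|c_z|\leq a_z$. The next lemma is based on a curved form of the $L^{3/2}\to L^3$ bound for the planar Radon transform \cite{OS}.

\begin{lemma}\label{envelope}
\begin{itemize}
\item[(i)] If $1\le r<3/2$, then $\|U_a\|_{L^3(I\times\bR)}\ls\|a\|_{\ell^r}$.
\item[(ii)] If $a$ and $c=(c_z(t))$ are supported in a ball $B$ of radius $K\geq1$, then
\[
\Big\|U_a\sum_zc_z\psi_z\Big\|_{L^2(I\times\bR)}\ls K^{1/2}\log(2K)\,\|a\|_{\ell^{4/3}}\|c\|_{\ell^4(L^2_t)}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
First let $a$ be the indicator of a finite set $F$, and write $U=U_a(t,x)$. By \eqref{count}, a ball of radius $\rho\geq1$ contributes at most $C\rho$ to $U$. So if $U\geq2C$, half of $U$ comes from points at distance at least $U/(2C)$ from any given $z$. Hence
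\[
U^3\ls\sum_{z,z'\in F}\la z-z'\ra\la x-x_z(t)\ra^{-4}\la x-x_{z'}(t)\ra^{-4},
\]
and this is trivially true if $U<2C$. Integrating and using \eqref{count}, we get $\|U_a\|_{L^3}\ls|F|^{2/3}$. Since $U\le|F|$, also $\|U_a\|_{L^4}\ls|F|^{3/4}$. The layer cake decomposition of $a$ now gives (i). Under the hypothesis of (ii) it gives $\|U_a\|_{L^4}\ls\log(2K)\|a\|_{\ell^{4/3}}$.

For $z\in B$ let $U^*_z=\sup_{t\in I}U_a(t,x_z(t))$. The relative velocities of trajectories starting in $B$ are $O(K)$, so $U_a(t,x_z(t))$ changes by a bounded factor in time $1/K$. Therefore
\[
\sum_{z\in B}(U_z^*)^4\ls K\int_I\sum_{z\in B}U_a(t,x_z(t))^4\,dt\ls K^2\|U_a\|_{L^4}^4.
\]
For $l\in\bZ$, Schur's test for the Gram matrix of the functions $\eta(\cdot-l)\psi_z(t)$ shows that $\|\sum c_z\psi_z\|_{L^2(l,l+1)}^2\ls\sum|c_z|^2\la l-x_z(t)\ra^{-M}$. So the square of the left-hand side in (ii) is $\ls\sum_z(U_z^*)^2\|c_z\|_{L^2_t}^2$, and we conclude by the Cauchy--Schwarz inequality.
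\end{proof}

We turn to the interaction of four packets. For $\bz=(z_1,\dots,z_4)\in(\bZ^2)^4$ write $z_j(t)=(x_j,\xi_j)$ and set
\[
k_\bz(t)=\int_\bR\psi_{z_1}\overline{\psi_{z_2}}\psi_{z_3}\overline{\psi_{z_4}}\,dx,\qquad
d_\bz(t)=1+\sum_{j=1}^3|x_j-x_4|+|\xi_1-\xi_2+\xi_3-\xi_4|.
\]
Then $|k_\bz|\ls d_\bz^{-M}$. Put $\mu(\bz)=\int_Id_\bz(t)^{-10}dt$. For dyadic $N,K\geq1$ we say that $\bz$ has \emph{type} $(N,K)$ if $\la z_1-z_4\ra\asymp N$ and $\la z_3-z_4\ra\asymp K$. By the symmetry between $z_1$ and $z_3$ it will be enough to consider $K\leq N$.

\begin{lemma}\label{four}
Let $K\leq N$. There is $c_0>0$, independent of $N$ and $K$, such that for $\bz$ of type $(N,K)$
\begin{equation}\label{nonres}
\Big|\int\eta(t)e^{i\tau t}k_\bz(t)\,dt\Big|\ls K^{-2}\mu(\bz)\qquad\text{if }|\tau|\leq c_0NK.
\end{equation}
Moreover, summing over quadruples of type $(N,K)$ with three entries fixed,
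\begin{equation}\label{schur}
\sum_{z_2}\mu(\bz)\ls\frac1N,\qquad\sum_{z_1}\mu(\bz)\ls\frac1N\Big\la\frac{z_2-z_4}N\Big\ra^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $d_\bz(t)\gtrsim\la z_1(t)-z_2(t)+z_3(t)-z_4(t)\ra$, so the sum of $d_\bz^{-3}$ over any one entry is bounded. Together with $d_\bz\geq\la x_1-x_4\ra$ and \eqref{count}, this gives the first bound in \eqref{schur}. By \eqref{bilip} we also have
\[
N\ls d_\bz\la z_2-z_3\ra,\qquad|z_2-z_4|\ls N+d_\bz.
\]
The second bound follows in the same way, using $d_\bz\gtrsim\la x_2-x_3\ra$.

In \eqref{nonres} we may assume that $K$ is large. Put $X_j=x_j-x_4$, $P_j=\xi_j-\xi_4$ and $r=P_1-P_2+P_3$. Then $\dot X_j=2P_j$ and $\dot P_j,\dot r=O(d_\bz)$. With signs alternating in $j$, \eqref{frame} gives
\[
k_\bz(t)=e^{i\Psi(t)}A(t,X(t),r(t)),\qquad\Psi=\sum_{j=1}^4\pm(s_{z_j}-\xi_jX_j),
\]
where
\[
A(t,X,r)=\int e^{iry}G_{z_1}(t,y-X_1)\overline{G_{z_2}(t,y-X_2)}G_{z_3}(t,y-X_3)\overline{G_{z_4}(t,y)}\,dy.
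\]
Call an amplitude $A$ \emph{admissible} if $A$ and $\partial_tA$ are uniformly bounded in $\cS(\bR^4_{X,r})$, as is the case here. By Taylor's formula for $V$,
\[
\dot\Psi=-P_1^2+P_2^2-P_3^2+O(|X|^2)=2P_1P_3-2r(P_1+P_3)+O(d_\bz^2).
\]

The region $|(X,r)|\gtrsim K$ contributes $O(K^{-2}\mu(\bz))$. After a smooth cut-off we may thus assume that $A$ is supported where $|(X,r)|\leq cK$, with $c$ small. There $|P_1|\asymp N$ and $|P_3|\asymp K$, by \eqref{bilip}. Let $\dot\Theta=2P_1P_3+\tau$. If $c_0$ is small, then on this support
\[
|\dot\Theta|\asymp NK,\qquad|\ddot\Theta|\ls Nd_\bz.
\]
Write $e^{i\tau t}k_\bz=e^{i\Theta}B$ with $B=e^{i(\Psi+\tau t-\Theta)}A(t,X(t),r(t))$. Then
\begin{equation}\label{Bdot}
\dot B=P_1B_1+P_3B_3+O(d_\bz^{-M}),
\end{equation}
where $B_j$ is formed in the same way from the admissible amplitude $2(\partial_{X_j}+\partial_{X_2}-ir)A$. One integration by parts gives
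\[
\int\eta e^{i\Theta}B\,dt=i\int\eta e^{i\Theta}\,\frac{P_1B_1+P_3B_3}{\dot\Theta}\,dt+O\Big(\frac{\mu(\bz)}{NK}\Big).
\]
Applying \eqref{Bdot} to $B_j$ we get $|\dot B_j|\ls Nd_\bz^{-M}$. So a second integration by parts bounds the remaining integral by $N^2(NK)^{-2}\mu(\bz)$. As $NK\geq K^2$, this proves \eqref{nonres}.
\end{proof}

For a sequence space $E$ and a sequence $c=(c_z(t))$ of functions of time, we write $\|c\|_{E(H^b)}=\|(\|c_z\|_{H^b(\bR)})_z\|_E$. In the next lemma and in Section 4, space-time norms are taken with respect to $\eta(t)\,dt\,dx$.

\begin{lemma}\label{bilinear}
Let $0\le\alpha<1$, $b>1/2$, $u=\sum c_z(t)\psi_z$ and $u'=\sum c'_z(t)\psi_z$. Then
\[
\|uu'\|_{L^2_{t,x}}\ls\|c\|_{m^\alpha(H^b)}\|c'\|_{\ell^2(H^b)}.
\]
\end{lemma}

\begin{proof}
The Gram matrix of the products $\psi_{z_1}\psi_{z_3}$ has entries $\int\eta k_\bz\,dt$. Fix $(z_1,z_3)$. The types $(N,K)$ and $(K,N)$ with $K\le N$ occur only if $N\gtrsim\la z_1-z_3\ra$, and each leaves $O(K^2)$ choices for $z_4$. By Lemma \ref{four}, the sum of the absolute values in the row $(z_1,z_3)$ is therefore $\ls\omega(z_1-z_3)$, where $\omega(z)=\la z\ra^{-1}\log(2+|z|)$. For constant coefficients, Schur's test gives
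\[
\|uu'\|_{L^2_{t,x}}^2\ls\sum_{z,z'}\omega(z-z')|c_z|^2|c'_{z'}|^2.
\]
In general, write $c_z$ and $c'_{z'}$ as Fourier integrals in $t$, and apply the Minkowski and Cauchy--Schwarz inequalities in the two time frequencies. Since $b>1/2$, we obtain the same bound with $\|c_z\|_{H^b}$ and $\|c'_{z'}\|_{H^b}$ on the right. Finally, $\sum_z\omega(z-z')a_z^2\ls\|a\|_{m^\alpha}^2$ because $\alpha<1$.
\end{proof}

\section{The a priori estimate}
\begin{proposition}\label{propap}
Let $0\le\alpha<1$. Then \eqref{apriori} holds for all $f\in\cS(\bR)$.
\end{proposition}

\begin{proof}
The case $\lambda=0$ follows from \eqref{synth}. Otherwise we multiply $u$ by a constant so that $\lambda=2\sigma$ with $\sigma=\pm1$. By time reversal it is enough to consider $t\geq0$. For a parameter $\kappa_0\geq1$ define the continuous function
\[
\cN(t)^2=\sup_{z,\ R\geq\kappa_0}R^{-\alpha}\int_{B(z,R)}|V_gu(t)|^2.
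\]
We claim that there are $T_0,\varepsilon_0\in(0,1)$ and $C_0\geq1$, depending only on $V$ and $\alpha$, such that
\begin{equation}\label{claim}
\kappa_0\geq C_0,\quad\cN(0)^2\kappa_0^{\alpha-1}\leq\varepsilon_0\qquad\Longrightarrow\qquad\sup_{0\le t\le T_0}\cN(t)\leq C_0\cN(0).
\end{equation}
This implies the proposition. Indeed, let $n=\lceil t/T_0\rceil$ and take $\kappa_0^{1-\alpha}$ to be a large constant times $C_0^{2n}(1+\|f\|_{X^\alpha}^2)$. Then \eqref{claim} can be applied $n$ times, and
\[
\|u(t)\|_{X^\alpha}\leq\kappa_0^{\alpha/2}\cN(t)\leq\kappa_0^{\alpha/2}C_0^n\|f\|_{X^\alpha}.
\]

To prove \eqref{claim}, let $0<T\leq1$ and put
\[
\cN_*=\sup_{[0,T]}\cN,\qquad e_\kappa=\cN_*^2\kappa^{\alpha-1}\quad(\kappa\geq\kappa_0).
\]
We assume that $e_{\kappa_0}$ is small. Fix any classical trajectory and define $v$ by \eqref{frame}, so that
\[
iv_t+v_{xx}=2\sigma|v|^2v+Wv.
\]
Note that $|V_gv(t)|$ is a translate of $|V_gu(t)|$.

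\medskip
\noindent{\bf Step 1: a Riccati equation.} At a fixed time, and for $\kappa\geq\kappa_0$, we solve
\begin{equation}\label{ric}
h_x+\kappa h=v-\sigma\bar vh^2,\qquad w\coloneqq\bar vh,\qquad\varrho_x+\kappa\varrho+2\sigma w\varrho=iW_xh.
\end{equation}
Let $h^0=(\kappa+\partial_x)^{-1}v$. We show that for each fixed $\phi\in C_c^\infty(\bR)$
\begin{gather}
\|h\|_{L^\infty}^2+\kappa\int|\phi(x/\kappa)||h|^2\ls e_\kappa,\qquad\kappa\int|\phi(x/\kappa)||h-h^0|^2\ls e_\kappa^3,\label{r1}\\
\Big|\int\phi(x/\kappa)w\Big|+\Big|\int\phi(x/\kappa)\bar v\varrho\Big|\ls e_\kappa.\label{r2}
\end{gather}

Use the variable $y=\kappa x$ and put $v^\kappa(y)=\kappa^{-1}v(y/\kappa)$. The equations become
\[
(1+\partial_y)h=v^\kappa-\sigma\overline{v^\kappa}h^2,\qquad(1+\partial_y)\varrho=i\kappa^{-1}W_x(t,y/\kappa)h-2\sigma\overline{v^\kappa}h\varrho.
\]
Fix $s$ with $\alpha/2<s<1/2$. For a function $F(y)$ consider the sequence $F_j=\|\eta(\cdot-j)F\|_{H^r}$, $j\in\bZ$, and define
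\[
\|F\|_{Y^r_0}=\sup_jF_j,\qquad\|F\|_{Y^r_l}=\big\|\la j/\kappa^2\ra^{-l}F_j\big\|_{\ell^2}\quad(l=1,2).
\]
For $F=v^\kappa$ and $r=-s$, and any $x_0\in\bR$,
\begin{align*}
\sum_{|j-\kappa x_0|\leq\kappa^2}F_j^2
&\ls\kappa^{-1}\Big\|\la D/\kappa\ra^{-s}\Big(\eta\Big(\frac{\cdot-x_0}{3\kappa}\Big)v\Big)\Big\|_{L^2}^2\\
&\ls\kappa^{-1}\int_{\bR^2}\Big\la\frac{z-(x_0,0)}\kappa\Big\ra^{-2s}|V_gv(z)|^2dz
\ls\kappa^{-1}\sum_{n\geq0}2^{-2sn}\cN_*^2(2^n\kappa)^\alpha\ls e_\kappa.
\end{align*}
The second inequality is the description of weighted Sobolev norms by $V_g$. It is uniform in $\kappa\ge1$, since the weights are uniformly moderate. Thus $\|v^\kappa\|_{Y_l^{-s}}\ls e_\kappa^{1/2}$ for $l=0,1,2$.

The operator $(1+\partial_y)^{-1}$ has an exponentially decaying kernel, so it maps $Y_l^{-s}$ to $Y_l^{1-s}$ uniformly in $\kappa$. Since $s<1/2$, the space $H^{1-s}$ is an algebra, embeds in $L^\infty$, and acts on $H^{-s}$ by multiplication. The contraction principle therefore gives a unique small $h\in Y_0^{1-s}$, with
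\[
\|h\|_{Y_l^{1-s}}\ls e_\kappa^{1/2},\qquad\|h-h^0\|_{Y_l^{1-s}}\ls e_\kappa^{3/2}\qquad(l=0,1).
\]
Near $y=j$ the function $\kappa^{-1}W_x(t,y/\kappa)$ has $C^1$ norm $O(\la j/\kappa^2\ra)$. A Neumann series then gives $\varrho$, with $\|\varrho\|_{Y_2^{1-s}}\ls e_\kappa^{1/2}$. This proves \eqref{r1}. Pairing $H^{-s}$ with $H^{1-s}\subset H^s$ and using $v\,dx=v^\kappa dy$, we get \eqref{r2}.

Since $v$ is smooth in $t$ with values in $\cS(\bR)$, the same is true of $h$ and $\varrho$, by the implicit function theorem and \eqref{ric}.

\medskip
\noindent{\bf Step 2: the balance law.} We claim that
\begin{equation}\label{law}
w_t=i\partial_x\big(2|v|^2-2\kappa w-w_x-\sigma w^2\big)+\bar v\varrho.
\end{equation}
For $W=0$ this is the classical generating law for the conserved densities of the cubic equation \cite{ZS}. Let $\mathcal L=\partial_x+\kappa+2\sigma w$ and
\[
Z=v_x-\kappa v+(\kappa^2-2\sigma|v|^2)h+\sigma(\bar v_x+\kappa\bar v)h^2.
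\]
Eliminating $h_x$ by \eqref{ric} and collecting powers of $h$, we find
\begin{align*}
\mathcal LZ&=v_{xx}-2\sigma|v|^2v+\sigma(\bar v_{xx}-2\sigma|v|^2\bar v)h^2,\\
\mathcal L(Wh)&=W(v+\sigma\bar vh^2)+W_xh.
\end{align*}
Hence $\mathcal L(iZ-iWh+\varrho)=v_t-\sigma\bar v_th^2=\mathcal Lh_t$. Since $\mathcal L$ is injective on $\cS(\bR)$, we have $h_t=iZ-iWh+\varrho$. In $w_t=\bar v_th+\bar vh_t$ the terms containing $W$ cancel, and we obtain
\[
w_t=i\partial_x\big(|v|^2-(\bar v_x+\kappa\bar v)h\big)+\bar v\varrho.
\]
Substituting $\bar v_xh=w_x-|v|^2+\kappa w+\sigma w^2$ gives \eqref{law}.

\medskip
\noindent{\bf Step 3: the imaginary part controls the local mass.} Let $\zeta_\kappa(x)=\kappa^{-1}\eta(x/(4\kappa))$ and
\[
D_\kappa=\int_0^T\!\!\int\zeta_\kappa|v|^2\,dx\,dt.
\]
The function $\zeta_\kappa-\zeta_{2\kappa}$ has integral zero. It is therefore the derivative of $\phi(x/\kappa)$ for a fixed $\phi\in C_c^\infty(\bR)$. Multiply \eqref{law} by $\phi(x/\kappa)$, integrate over $[0,T]\times\bR$, and take imaginary parts. By \eqref{r2} and the bound $|w|^2\ls e_\kappa|v|^2$,
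\[
|D_\kappa-D_{2\kappa}|\ls e_\kappa(1+D_\kappa+D_{2\kappa}).
\]
We have $D_\kappa\to0$ as $\kappa\to\infty$, since the mass of $v$ is finite and conserved. Moreover $\sum_{n\geq0}e_{2^n\kappa}\ls e_\kappa$, because $\alpha<1$. Summing over the scales $2^n\kappa$ and absorbing $\sup_nD_{2^n\kappa}$, we conclude that
\begin{equation}\label{locsm}
D_\kappa\ls e_\kappa.
\end{equation}

\medskip
\noindent{\bf Step 4: the real part controls the phase-space mass.} Put $m(t)=\int\eta(x/(2\kappa))\Re w\,dx$. The term $2|v|^2$ does not contribute to the real part of \eqref{law}. So \eqref{r1}, \eqref{r2} and \eqref{locsm} give
\[
|m(t)-m(0)|\ls e_\kappa(T+D_\kappa)\ls e_\kappa(T+e_\kappa),\qquad0\le t\le T.
\]
Step 1 at time $0$ gives $|m(0)|\ls\cN(0)^2\kappa^{\alpha-1}$.

On the other hand, multiplying the Riccati equation by $\bar h$ we find
\[
\Re w=\frac{\kappa|h|^2}{1-\sigma|h|^2}-\frac\sigma2\,\partial_x\log(1-\sigma|h|^2).
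\]
By \eqref{r1} it follows that
\[
\kappa\int_{|x|\leq2\kappa}|h^0|^2\leq Cm(t)+C(\kappa^{-2}+e_\kappa^2)e_\kappa.
\]
Also $V_gv=(\kappa+i\xi)V_gh^0-V_{g'}h^0$, and $g$ is supported in $(-1,1)$. By Plancherel's theorem,
\[
\kappa^{-1}\int_{B(0,\kappa)}|V_gv(t)|^2\ls\kappa\int_{|x|\leq2\kappa}|h^0|^2\ls\cN(0)^2\kappa^{\alpha-1}+(T+e_\kappa+\kappa^{-2})e_\kappa.
\]
The trajectory and $\kappa\geq\kappa_0$ were arbitrary. Therefore
\[
\cN_*^2\leq C\cN(0)^2+C(T+e_{\kappa_0}+\kappa_0^{-2})\cN_*^2
\]
whenever $e_{\kappa_0}$ is small. A continuity argument in $T$ yields \eqref{claim}.
\end{proof}

\section{The trilinear estimate}
In terms of wave packet coefficients, the nonlinearity is
\[
\cT(c^1,c^2,c^3)_{z_4}(t)=\eta(t)\sum_{z_1,z_2,z_3}k_\bz(t)\,c^1_{z_1}(t)\overline{c^2_{z_2}(t)}c^3_{z_3}(t).
\]
Let $\sum_N\phi_N=1$ be a smooth inhomogeneous dyadic partition of unity on $\bR^2$. Define $\cT_{N,K}$ by inserting the factor $\phi_N(z_1-z_4)\phi_K(z_3-z_4)$ in this sum. The resulting series converges absolutely for bounded coefficients, and we understand $\cT$ as $\sum_{N,K}\cT_{N,K}$.

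\begin{proposition}\label{tri}
Let $0\le\alpha<1$, and let $E=m^\alpha$ or $E=\ell^p$ with $2\leq p\leq4$. If $\alpha=0$ we also allow $4/3<p<2$. For every $b>1/2$ close enough to $1/2$ there is $b'\in(0,1-b)$ such that
\begin{multline*}
\sum_{N,K}\|\cT_{N,K}(c^1,c^2,c^3)\|_{E(H^{-b'})}\\
\ls\|c^2\|_{m^\alpha(H^b)}\big(\|c^1\|_{m^\alpha(H^b)}\|c^3\|_{E(H^b)}+\|c^1\|_{E(H^b)}\|c^3\|_{m^\alpha(H^b)}\big).
\end{multline*}
The series converges uniformly on bounded sets.
\end{proposition}

\begin{proof}
By symmetry we may assume $K\leq N$. Put $a^j_z=\|c^j_z\|_{H^b}$ and normalise $\|a^1\|_{m^\alpha}=\|a^2\|_{m^\alpha}=1$. We shall prove that for every $b>1/2$
\begin{equation}\label{block}
\|\cT_{N,K}(c^1,c^2,c^3)\|_{E(H^{-b})}\ls N^{-\delta}\|a^3\|_E,
\end{equation}
with $\delta>0$ independent of $b$.

This is enough. Since $\sum_{z_2}|k_\bz|\ls1$, the $E(L^2)$ norm of $\cT_{N,K}(c^1,c^2,c^3)$ is $\ls N^4\|a^3\|_E$. By interpolation its $E(H^{-\theta b})$ norm is $\ls N^{4(1-\theta)-\delta\theta}\|a^3\|_E$. Choose $\theta<1$ making this exponent negative, then $b>1/2$ with $(1+\theta)b<1$, and set $b'=\theta b$.

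To prove \eqref{block}, tile $\bZ^2$ by squares $Q$ of side $K$, and test $\cT_{N,K}$ against a sequence $c^4$ supported in $Q$, with $a^4_z=\|c^4_z\|_{H^b}$. We may restrict $c^3$ to a ball $Q^*\supset Q$ of radius $CK$, and $c^1$ to a ball of radius $CN$ about $Q$. Split $c^2$ into its part in the ball of radius $C'N$ about $Q$, with $C'$ large, and a far part. For the near part, split each $c^j_z$ into its time frequencies $|\tau|\leq c_0NK/4$ and the remainder $c^{j,\hi}_z$. We have
\begin{equation}\label{high}
\|c_z^{j,\hi}\|_{L^2}\ls(NK)^{-1/2}a^j_z.
\end{equation}
The pairing becomes a sum $J_0+J_1+\dots+J_4$. Here $J_0$ contains the far part and the term in which all four factors have low frequency. In $J_j$, $j\geq1$, the $j$-th factor is the first to have high frequency.

\medskip
\noindent{\bf The term $J_0$.} Each quadruple contributes $O(K^{-2}\mu(\bz)\prod_ja^j_{z_j})$. For the far part this holds because $d_\bz\gtrsim N$. For the low frequencies it follows from \eqref{nonres} and $H^b\subset\cF L^1$. For fixed $z_3$ and $z_4$, \eqref{schur} gives
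\[
\sum_{z_1,z_2}\mu(\bz)a^1_{z_1}a^2_{z_2}\le\sum_{z_1,z_2}\mu(\bz)\big((a^1_{z_1})^2+(a^2_{z_2})^2\big)\ls N^{\alpha-1}.
\]
Hence
\[
|J_0|\ls N^{\alpha-1}K^{-2}\sum_{|z_3-z_4|\ls K}a^3_{z_3}a^4_{z_4}.
\]
Since $E$ is translation invariant, this part of $\cT_{N,K}$ satisfies \eqref{block} with $\delta=1-\alpha$.

\medskip
\noindent{\bf The terms $J_1,\dots,J_4$.} The Fourier transforms of the $\phi_N$ are bounded in $L^1$. So $\phi_N(z_1-z_4)\phi_K(z_3-z_4)$ is an integral of characters against a measure of bounded mass. The characters can be absorbed in the coefficients. We are thus reduced to estimating
\[
\iint\eta\,|u_1u_2u_3u_4|\,dx\,dt,\qquad u_l=\sum_zc^l_z\psi_z,
\]
with the restrictions on supports and time frequencies described above. In particular $\|a^1\|_{\ell^2},\|a^2\|_{\ell^2}\ls N^{\alpha/2}$. Put $\Lambda=N^{(\alpha-1)/2}K^{-1/2}$.

If $c^4$ is supported in a ball of radius $R\geq1$, then
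\begin{equation}\label{E1}
|J_j|\ls\Lambda R^{1/2}\|a^3\|_{\ell^2}\|a^4\|_{\ell^2},\qquad j=1,\dots,4.
\end{equation}
Indeed, we bound the integral by
\begin{align*}
&\|u_1^\hi\|_{L^2}\|u_2u_3\|_{L^2}\|u_4\|_{L^\infty}&&(j=1),\\
&\|u_2^\hi\|_{L^2}\|u_1u_3\|_{L^2}\|u_4\|_{L^\infty}&&(j=2),\\
&\|u_1u_2\|_{L^2}\|u_3^\hi\|_{L^2}\|u_4\|_{L^\infty}&&(j=3),\\
&\|u_1\|_{L^\infty_tL^2_x}\|u_2u_3\|_{L^2}\|u_4^\hi\|_{L^2_tL^\infty_x}&&(j=4),
\end{align*}
and apply \eqref{synth}, \eqref{bern}, \eqref{high} and Lemma \ref{bilinear}. Interchanging the indices $3$ and $4$ in the first three lines, and using the second bound in \eqref{bern}, we also get
\begin{equation}\label{E2}
|J_j|\ls\Lambda K\|a^3\|_{\ell^\infty}\|a^4\|_{\ell^2},\qquad j=1,2,4.
\end{equation}
We now consider each space $E$ in turn. The balls $Q^*$ have bounded overlap, so in $\ell^p$ it suffices to argue on each square.

\smallskip
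\noindent\emph{Case $E=\ell^2$.} Taking $R=K$ in \eqref{E1} gives the bound $\Lambda K^{1/2}=N^{(\alpha-1)/2}$.

\smallskip
\noindent\emph{Case $E=m^\alpha$.} Consider the output on a ball of radius $R$. If $R\geq K$, it depends only on $c^3$ in a ball of radius $CR$, and the previous case applies. If $R<K$, the ball meets $O(1)$ squares. By \eqref{E1} the $\ell^2(H^{-b})$ norm of the output there is
\[
\ls\Lambda R^{1/2}K^{\alpha/2}\|a^3\|_{m^\alpha}\leq N^{(\alpha-1)/2}R^{\alpha/2}\|a^3\|_{m^\alpha}.
\]

\smallskip
\noindent\emph{Case $E=\ell^4$.} By \eqref{E1} with $R=1$, we have $|J_j|\ls\Lambda\|a^3\|_{\ell^2}\|a^4\|_{\ell^1}$. For $j\neq3$ we interpolate this with \eqref{E2} and obtain
\[
|J_j|\ls\Lambda K^{1/2}\|a^3\|_{\ell^4}\|a^4\|_{\ell^{4/3}}.
\]
For $j=3$ we use $|u_4|\ls U_{a^4}$ and Lemma \ref{envelope}(ii). They bound the integral by
\[
\|u_1u_2\|_{L^2}\|u_3^\hi U_{a^4}\|_{L^2}\ls\Lambda K^{1/2}\log(2K)\|a^3\|_{\ell^4}\|a^4\|_{\ell^{4/3}}.
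\]
So \eqref{block} holds in $\ell^4$, and by interpolation in $\ell^p$ for $2\le p\le4$.

\smallskip
\noindent\emph{Case $\alpha=0$ and $4/3<p<2$.} The $\ell^2$ bound and H\"older's inequality on $Q$ give the factor $N^{-1/2}K^{2/p-1}\leq N^{2/p-3/2}$. This is a negative power of $N$.
\end{proof}

\section{Global well-posedness}
\begin{proof}[Proof of Theorem \ref{mt2}]
Let $\|f\|_{X^\alpha}\leq A$. For $0<T\leq1/2$ consider the equation
\begin{equation}\label{fix}
c_z(t)=\eta(t)\la f,g_z\ra-i\lambda\,\eta(t/T)\int_0^t\cT(c,c,c)_z(t')\,dt',\qquad z\in\bZ^2.
\end{equation}
We recall from \cite[Lem.\ 2.1]{GTV} that, for $0\le b'<1/2<b\leq1-b'$,
\[
\Big\|\eta(t/T)\int_0^tF\Big\|_{H^b}\ls T^{1-b-b'}\|F\|_{H^{-b'}}.
\]
By Proposition \ref{tri}, the right-hand side of \eqref{fix} is a contraction on a ball of radius $CA$ in $m^\alpha(H^b)$, if $T=T(A)$ is small. Its fixed point is a Lipschitz function of $f\in X^\alpha$. By \eqref{synth}, so is $u(t)=\sum c_z(t)\psi_z(t)\in X^\alpha$, for $|t|\le T$. We need three further properties of this local solution.

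First, let $\ell^p$ be one of the spaces in Proposition \ref{tri}, and let $f\in M^p\cap X^\alpha$. Take $b$ close to $1/2$ and decrease $T$, depending only on $A$ and $p$. Then the Picard iterates satisfy $\|c^{(n+1)}\|_{\ell^p(H^b)}\leq C\|f\|_{M^p}+\frac12\|c^{(n)}\|_{\ell^p(H^b)}$. Hence
\begin{equation}\label{pers}
\|c\|_{\ell^p(H^b)}\ls\|f\|_{M^p}.
\end{equation}

Second, let $f\in\cS(\bR)$. By \eqref{pers} with $p=2$ and Lemma \ref{bilinear}, we have $u\in C_tL^2_x\cap L^4_{t,x}$. By density, $\cT(c,c,c)_z=\eta\la|u|^2u,\psi_z\ra$. So $u$ satisfies Duhamel's formula for \eqref{NLS} on $[-T,T]$. Such solutions are unique, by the Strichartz estimates for potentials satisfying \eqref{pot} \cite{carles}. Therefore $u(t)=S(t)f$.

Third, $f_n\rightharpoonup f$ implies $u_n(t)\rightharpoonup u(t)$. Indeed, each $\cT_{N,K}$ preserves convergence of bounded sequences at every fixed $z$. By the uniform convergence in Proposition \ref{tri}, so does $\cT$. The same then holds for each Picard iterate, and for their uniform limit.

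Now fix a bounded time interval. By Proposition \ref{propap}, Schwartz solutions with data in a ball of $X^\alpha$ stay in a fixed larger ball on this interval. The interval is thus covered by a fixed number of steps of the local theory. Given $f\in X^\alpha$, choose Schwartz functions $f_n\rightharpoonup f$ with $\|f_n\|_{X^\alpha}\ls\|f\|_{X^\alpha}$. Applying the second and third properties step by step, we see that $S(t)f_n$ converges to the successive local solutions starting from $f$. The limit satisfies \eqref{apriori} by Fatou's lemma. This defines $S(t)f$. The Lipschitz bound and the sequential continuity follow by iterating the local statements. Uniqueness and the group law follow by approximation with Schwartz data.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(a)]
Since $\cS(\bR)$ is dense in $M^p$, it suffices to prove the Lipschitz bound for Schwartz data.

\smallskip
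\noindent{\bf Case $4/3<p<4$.} We have $M^p\subset X^\alpha$ with $\alpha=(2-4/p)_+<1$. As above, a given time interval is covered by a number of local steps that is bounded in terms of $A$. Iterating \eqref{pers} bounds both solutions in $M^p$ on the whole interval. On the first step, Proposition \ref{tri} gives for their coefficients
\[
\|c-\tilde c\|_{\ell^p(H^b)}\leq C\|f-\tilde f\|_{M^p}+\tfrac12\|c-\tilde c\|_{\ell^p(H^b)}+C_A\|c-\tilde c\|_{m^\alpha(H^b)}.
\]
The last norm is $\ls\|f-\tilde f\|_{X^\alpha}\ls\|f-\tilde f\|_{M^p}$. We conclude by iteration.

\smallskip
\noindent{\bf Case $1\leq p\leq4/3$.} Apply the previous case with the exponent $7/5$. On each step, the sequence $a_z=\|c_z\|_{H^b}$ is bounded in $\ell^{7/5}$. Since $\|\eta(\cdot-x)\psi_z(t)\|_{\cF L^1}\ls\la x-x_z(t)\ra^{-4}$, we have
\[
\|u(t)\|_{W^{1,\infty}}\ls\|U_a(t)\|_{L^\infty}\ls\|U_a(t)\|_{L^3}.
\]
By Lemma \ref{envelope}(i), both solutions are therefore bounded in $L^3_tW^{1,\infty}$. Now $W^{1,\infty}$ acts on $M^p=W^{p,p}$ by multiplication \cite{CR}, and the linear flow is bounded on $M^p$. So for $0\le t\le T$ Duhamel's formula gives
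\[
\|(u-\tilde u)(t)\|_{M^p}\ls_T\|f-\tilde f\|_{M^p}+\int_0^t\big(\|u\|_{W^{1,\infty}}^2+\|\tilde u\|_{W^{1,\infty}}^2\big)\|u-\tilde u\|_{M^p}\,dt'.
\]
Gronwall's inequality and time reversal complete the proof.
\end{proof}

\section{Ill-posedness for \texorpdfstring{$p\geq4$}{p at least 4}}
For $V(x)=x^2$ we use the lens transform (see e.g.\ \cite{carles})
\[
u(t,x)=(\cos2t)^{-1/2}e^{-\frac i2x^2\tan2t}\,v\Big(\frac{\tan2t}2,\frac x{\cos2t}\Big).
\]
It preserves the datum and convergence in $\cS'(\bR)$, and it maps the time interval $(0,1/2]$ into $(0,1]$. It turns \eqref{NLS} into
\begin{equation}\label{lens}
iv_t+v_{xx}=a(t)|v|^2v,
\end{equation}
with $a(t)=\lambda(1+4t^2)^{-1/2}$. For $V=0$ we simply take $a=\lambda$. Let $v_f$ be the solution of \eqref{lens} with datum $f\in\cS(\bR)$, and put $\Theta(t)=2\int_0^ta$. We first show that a cloud of fast waves shifts the phase of a smooth solution.

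\begin{lemma}\label{shift}
There is $\varepsilon_1=\varepsilon_1(\lambda)>0$ with the following property. Let $0<\varepsilon\leq\varepsilon_1$, $f\in\cS(\bR)$ and $t_0\in(0,1]$. Then there are $w_R\in\cS(\bR)$, $R\in\mathbb N$, such that $\|w_R\|_{M^4}^4\leq C\varepsilon^2$ with $C$ absolute, and, as $R\to\infty$,
\[
\|w_R\|_{M^\infty}\to0,\qquad v_{f+w_R}(t_0)\to e^{-i\varepsilon\Theta(t_0)}v_f(t_0)\ \text{ in }H^{-2}(\bR).
\]
\end{lemma}

\begin{proof}
We work on $0\le t\le1$, and the indices $n,n',n_j$ range over the integers in $(R,2R]$. Let $\beta=(\varepsilon/R)^{1/2}$, $\tilde v=e^{-i\varepsilon\Theta}v_f$ and $e_n=e^{i(nx-n^2t)}$. Define
\[
A_n=\beta\,\eta\Big(\frac{x-2nt}{5R}\Big)e^{-i\theta_n},\qquad\nu=\sum_n|A_n|^2,
\]
where the real phases $\theta_n$ solve
\[
(\partial_t+2n\partial_x)\theta_n=a\,(2\nu-|A_n|^2+2|v_f|^2),\qquad\theta_n|_{t=0}=0.
\]
Then $0\le\nu\leq\varepsilon$, and $\nu=\varepsilon$ for $|x|\leq R$. Integrating along characteristics gives
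\[
|A_n|+|\partial_tA_n|+R|\partial_xA_n|+R|\partial_x^2A_n|\ls\beta.
\]
Here and below implicit constants may depend on $f$. Let $\gamma_n$ be independent and uniformly distributed on the unit circle, and put
\[
w=\sum_n\gamma_nA_ne_n,\qquad w_R=w(0).
\]
For every choice of the $\gamma_n$ we have $|V_gw_R(x,\xi)|\leq C\beta\,\mathbf 1_{\{|x|\leq11R\}}\sum_n\la\xi-n\ra^{-2}$. This gives the assertions on the $M^4$ and $M^\infty$ norms.

For $v^0=\tilde v+w$, a direct computation shows that
\begin{equation}\label{resid}
(i\partial_t+\partial_x^2)v^0-a|v^0|^2v^0=\sum_n\gamma_ne_n\partial_x^2A_n+2a(\varepsilon-\nu)\tilde v-\sum\Gamma Be^{i(kx-\omega t)}.
\end{equation}
The last sum consists of four families, listed here with their divisors $\Delta=\omega-k^2$:
\[
\begin{array}{l|l|l|l}
\Gamma&B/a&k&\Delta\\ \hline
\gamma_{n_1}\bar\gamma_{n_2}\gamma_{n_3},\ n_2\neq n_1,n_3&A_{n_1}\bar A_{n_2}A_{n_3}&n_1-n_2+n_3&-2(n_1-n_2)(n_3-n_2)\\
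\gamma_n\bar\gamma_{n'},\ n\neq n'&2A_n\bar A_{n'}\tilde v&n-n'&2n'(n-n')\\
\gamma_n\gamma_{n'}&A_nA_{n'}\overline{\tilde v}&n+n'&-2nn'\\
\bar\gamma_n&\bar A_n\tilde v^2&-n&-2n^2
\end{array}
\]
Let $v^1=\sum\Gamma\Delta^{-1}Be^{i(kx-\omega t)}$. Then $(i\partial_t+\partial_x^2)v^1$ cancels the last sum in \eqref{resid}, up to the error
\[
F=\sum\Gamma\Delta^{-1}e^{i(kx-\omega t)}(i\partial_t+2ik\partial_x+\partial_x^2)B.
\]
Summing absolute values gives $\|v^1\|_{L^\infty}\ls R^{-1/2}\log^2R$. In each family, distinct monomials $\Gamma$ are orthonormal and each occurs at most twice. Hence, uniformly in $t$,
\[
\mathbb E\Big(\|v^1\|_{L^2_x}^2+\|F\|_{L^2_x}^2+\Big\|\sum_n\gamma_ne_n\partial_x^2A_n\Big\|_{L^2_x}^2\Big)\ls R^{-1}.
\]
Indeed, the first family contributes $\ls\beta^6R\sum\Delta^{-2}\ls R^{-1}$, the other three contribute $O(R^{-2})$, and the last term is $O(\beta^2)$. We also have $\|(\varepsilon-\nu)\tilde v\|_{L^2_x}\ls R^{-1}$. Finally, $w$ is supported in $|x|\ls R$ and its gradient is $O(R^3)$. So Hoeffding's inequality on a fine net gives $\|w\|_{L^\infty}^2\leq1+C\varepsilon\log R$, with $C$ absolute and with probability tending to $1$.

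For large $R$ we can therefore fix the $\gamma_n$ so that $v^{\rm app}=v^0+v^1$ solves \eqref{lens} up to an error $O(R^{-1/2}\log R)$ in $L^1_tL^2_x$, and
\[
\|v^{\rm app}\|_{L^\infty}^2\leq C_f+C\varepsilon\log R,\qquad\|v^1(0)\|_{L^2}+\|v^1(t_0)\|_{L^2}\ls R^{-1/2}.
\]
Put $r=v_{f+w_R}-v^{\rm app}$. As long as $\|r\|_{L^4_tL^\infty_x}\leq1$, Gronwall's inequality gives
\[
\|r(t)\|_{L^2}\ls R^{-1/2+C|\lambda|\varepsilon}\log R\ls R^{-1/4},
\]
provided $\varepsilon_1$ is small. The Strichartz estimate then gives $\|r\|_{L^4_tL^\infty_x}\ls R^{-1/4}\log R$. By continuity, these bounds hold on $[0,1]$ for large $R$. Since $\|w(t_0)\|_{H^{-2}}\ls\sum_nn^{-2}\|A_n(t_0)\|_{H^2}\to0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(b)]
Let $t_0\in(0,1]$ be the time in \eqref{lens} that corresponds to $t$. Choose $\delta\in(0,\varepsilon_1]$ with $0<\delta|\Theta(t_0)|<2\pi$. Given $n\geq1$, apply Lemma \ref{shift} $n$ times with $\varepsilon=\delta/n$: first to $\varphi$, then to $\varphi+w_{R_1}$, and so on. Put $f_n=\varphi+w_{R_1}+\dots+w_{R_n}$.

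If each $R_j$ is large enough in terms of the previous choices, then
\[
\|v_{f_n}(t_0)-e^{-i\delta\Theta(t_0)}v_\varphi(t_0)\|_{H^{-2}}\leq1/n.
\]
The functions $V_gw_R$ are bounded in $L^4$ and tend to zero uniformly. By the Brezis--Lieb lemma, we may therefore also require that
\[
\|f_n-\varphi\|_{M^4}^4\leq\sum_{j=1}^n\|w_{R_j}\|_{M^4}^4+\frac1n\leq\frac{C\delta^2+1}n.
\]
This proves the assertion, with $\theta=-\delta\Theta(t_0)$.
\end{proof}

\end{document}
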